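\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\nxt}{next}

\title{A Logarithmic Lower Bound for Improving Basis Exchanges\\ with Applications to Matroid Equitability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be disjoint bases of a matroid of rank $r$, and suppose that $A$ holds more elements of a set $S$ than $B$ does. In their proof of the equitability conjecture, Akrami, Liu, Raj, and V\'egh showed that the two bases can always trade subsets so that both remain bases and $B$ gains an element of $S$. Their theorem does not bound the size of the trade. We study whether a constant size always suffices, as it does for base-orderable matroids.

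We show that it does not. Exchanges of size $\Omega(\log r)$ can be necessary, for matroids represented over any given field, and even when $A$ holds $99\%$ of a set of $r$ elements. In this regime the bound is optimal up to a factor of $O(\log\log r)$. For every fixed $k$, local search with $k$ swaps can stop at a partition that is a factor $r^{\Omega(1/k)}$ away from an equitable one. The main ingredient is a low-rank factorization of the identity matrix with an error term whose nonzero entries lie on no short closed walk.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a matroid of rank $r$ whose ground set is the disjoint union of two bases $A$ and $B$. An \emph{exchange} is a pair of sets $U\subseteq A$ and $V\subseteq B$ such that $A-U+V$ and $B-V+U$ are both bases. Its \emph{size} is $|U|=|V|$. Given a set $S$ of elements, we put
\[ \gain(U,V):=|U\cap S|-|V\cap S|, \]
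and call the exchange \emph{improving} if its gain is positive. We are interested in the size of the smallest improving exchange when $|A\cap S|>|B\cap S|$.

This quantity governs local search for the problem of splitting $S$ evenly between two bases. Fekete and Szab\'o \cite{FS11} conjectured that an even split, up to rounding, always exists. Akrami, Liu, Raj, and V\'egh \cite{ALRV} proved their conjecture by showing that there is an exchange of gain exactly $1$ whenever $|A\cap S|>|B\cap S|$. Their exchange has just one element outside $S$, but it may have any number inside. B\'erczi, Liu, Reis, and Tarnawski \cite{BLRT} used the same exchanges to balance arbitrary weights, with consequences for scheduling and for fair division under matroid constraints \cite{BB18,DFS23}.

Several results suggest that small exchanges might be enough. In a base-orderable matroid, $A$ and $B$ can be perfectly matched by exchanges of size $1$, and one of these must be improving. Oki and Schwarcz \cite{OS} proved that in every matroid, any $t$ prescribed elements are contained in an exchange of size at most $t$. Using Grassmann--Pl\"ucker identities, they also showed that for matroids representable in characteristic zero, $(A,B)$ can be turned into $(B,A)$ by a sequence of exchanges of size $1$. Gabow \cite{Gab76} conjectured that $r$ such exchanges suffice in every matroid. For targets other than $(B,A)$, Larson \cite{Lar} recently showed that a sequence need not exist.

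On the other hand, it has been known since Brualdi \cite{Bru69} that not all matroids are base-orderable. In the graphic matroid of $K_4$, take
\[ A=\{12,23,34\},\qquad B=\{13,14,24\},\qquad S=\{12,34,14\}. \]
The edges $12$ and $34$ can each be exchanged only with $14$, so no exchange of size $1$ is improving. Direct sums of this example have imbalance $r/3$ and the same property. However, the exchange $(\{12,34\},\{13,14\})$ of size $2$ is improving. This leaves the question of whether size $2$, or some other constant, works for all matroids. We answer it in the negative.

\begin{theorem}\label{thm:main}
For every integer $k\geq 1$, every $\eps\in(0,1/2)$, and every field, there is a matroid representable over that field, of rank $r\leq (2/\eps)^{O(k)}$, with complementary bases $A,B$ and a set $S$ such that
\[ |S|=r,\qquad 1\leq |B\cap S|\leq \eps r, \]
and no exchange of size at most $k$ is improving.
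\end{theorem}

We are not aware of any earlier superconstant lower bound. The dependence of $k$ on $r$ is close to the best possible. Let $\kappa(r)$ be the least $k$ such that, in every matroid of rank $r$, an improving exchange of size at most $k$ exists whenever $|A\cap S|-|B\cap S|\geq r/2$.

\begin{corollary}\label{cor:threshold}
$\Omega(\log r)\leq \kappa(r)\leq O(\log r\log\log r)$.
\end{corollary}

The upper bound here is a short consequence of theorems of Greene \cite{Gre74} and Seymour \cite{Sey95}. Our contribution is the lower bound.

Theorem~\ref{thm:main} allows small exchanges that make the imbalance worse. In characteristic zero these cannot be avoided; see Proposition~\ref{prop:zero}. In positive characteristic we can remove them as well, so that no small exchange detects the imbalance.

\begin{theorem}\label{thm:neutral}
For every prime $p$ and every $k\geq 1$, there is a matroid representable over $\F_p$, of rank $p^{O(k^2)}$, with complementary bases $A,B$ and a set $S$ such that $|A\cap S|>|B\cap S|$ and every exchange of size at most $k$ has gain zero.
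\end{theorem}

The question of bounded improving exchanges arises directly from the work above, though we have not seen it stated as a conjecture. Our results do not decide Gabow's conjecture, or the conjecture of \cite{ALRV} on splitting several sets at once.

\subsection{Techniques}

For a representable matroid, the exchanges between $A$ and $B$ are determined by the minors of a matrix $F$ and of its inverse. We build $F$ from two rectangular matrices $Q$ and $P$, which record the dependencies between $A\cap S$ and $B\cap S$. As $B\cap S$ is the smaller set, the product $QP$ is singular, and so the residual $N=I-QP$ is nonzero. Every improving exchange yields a closed walk along nonzero entries of $Q$, $P$, and $N$ that uses $N$ at least once. Our task is to make all such walks long.

It is not enough to make $N$ the matrix of a digraph of large girth with $I-N$ of low rank. Such matrices are known from network coding \cite{GR11}, but the factors $Q$ and $P$ may supply a shortcut that undoes a step of $N$ at once. We therefore need to control the factorization too.

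We do this in two stages. First we construct a factorization in which undoing $u$ steps of $N$ takes at least $u$ other steps, as long as the walk is short. It is an alternating sum over non-backtracking walks in a hypergraph of large girth. The analysis counts left and right turns, which is an instance of the counting quasimorphisms of Brooks \cite{Bro81}. Then we combine $O(\log k)$ such factorizations in a telescoping sum of tensor products. The steps that undo the residual in one coordinate become residual steps in the next, so the length of a closed walk doubles with each coordinate. The $i$-th coordinate only needs girth $O(2^i)$, which keeps the total size singly exponential in $k$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We write $A-U+V$ for $(A\setminus U)\cup V$. Rows and columns of matrices are indexed by finite sets, $F[a,b]$ denotes an entry, and $F[U,V]$ denotes a submatrix.

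Let $F$ be an invertible $A\times B$ matrix over a field. Then $A$ and $B$ are complementary bases of the column matroid of $[\,I\mid F\,]$. The matrix $[\,F^{-1}\mid I\,]$ represents the same matroid, which gives the following standard criterion.

\begin{fact}\label{fact:minors}
A pair $(U,V)$ with $|U|=|V|$ is an exchange if and only if both $F[U,V]$ and $F^{-1}[V,U]$ are nonsingular.
\end{fact}

Our constructions are phrased in terms of the following objects.

\begin{definition}
A \emph{compressor} consists of nonempty finite sets $X$ and $Y$, an $X\times Y$ matrix $Q$, and a $Y\times X$ matrix $P$, over $\Z$ or over a field. Its \emph{residual} is $N:=I-QP$. For $x,x'\in X$, there is
\begin{itemize}
\item a \emph{residual step} from $x$ to $x'$ if $N[x,x']\neq 0$;
\item an \emph{ordinary step} from $x$ to $x'$ if $Q[x,y]\neq 0$ and $P[y,x']\neq 0$ for some $y\in Y$.
\end{itemize}
A \emph{closed walk} is a cyclic sequence of steps, each starting where the previous one ends, and each labeled as residual or ordinary. The compressor is \emph{$h$-blocking} if no closed walk with at most $h$ steps contains a residual step.
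\end{definition}

Reading an integer compressor over a field can only remove steps. So an $h$-blocking integer compressor is $h$-blocking over every field.

\section{Bad Local Optima via Compressors}\label{sec:main}

We now prove Theorem~\ref{thm:main}. The main work lies in the following lemma, which is proved in Section~\ref{sec:doubling}.

\begin{lemma}\label{lem:blocking}
For every integer $h\geq 1$ and every $\eps\in(0,1/2)$, there is an $h$-blocking integer compressor with $|Y|\leq \eps|X|$ and $|X|\leq (2/\eps)^{O(h)}$.
\end{lemma}

To turn a compressor into a matroid, we use an algebraic form of the Halmos dilation \cite{Hal50}. Let $A_X,B_X$ be copies of $X$, and let $A_Y,B_Y$ be copies of $Y$. Put
\[ A:=A_X\sqcup A_Y,\qquad B:=B_Y\sqcup B_X,\qquad S:=A_X\sqcup B_Y. \]
With the blocks of $A$ and $B$ in the order just displayed, define an $A\times B$ matrix $F$ and a $B\times A$ matrix $G$ by
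\begin{equation}\label{eq:dilation}
F:=\begin{bmatrix} Q & I-QP\\ I & -P\end{bmatrix},\qquad
G:=\begin{bmatrix} P & I-PQ\\ I & -Q\end{bmatrix}.
\end{equation}
Since $Q(I-PQ)=(I-QP)Q$, block multiplication gives $FG=I$. The \emph{matroid of the compressor} is the column matroid of $[\,I\mid F\,]$. It satisfies
\begin{equation}\label{eq:sizes}
r=|S|=|X|+|Y|,\qquad |A\cap S|=|X|,\qquad |B\cap S|=|Y|.
\end{equation}

\begin{lemma}\label{lem:matroid}
In the matroid of a $2k$-blocking compressor over a field, no exchange of size at most $k$ has positive gain. If in addition $PQ=I$, then every such exchange has gain zero.
\end{lemma}

\begin{proof}
Let $(U,V)$ be an exchange of size at most $k$. By Fact~\ref{fact:minors} and the permutation expansion of the determinant, there are bijections $\pi:U\to V$ and $\rho:V\to U$ with $F[a,\pi(a)]\neq 0$ for all $a\in U$ and $G[b,\rho(b)]\neq 0$ for all $b\in V$. The arcs $a\to\pi(a)$ and $b\to\rho(b)$ split $U\cup V$ into directed cycles.

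Suppose that the gain $|U\cap A_X|-|V\cap B_Y|$ is positive. Then $\pi(a)\in B_X$ for some $a\in U\cap A_X$, so the arc leaving $a$ comes from the block $N=I-QP$. Consider the cycle through $a$, which has at most $2k$ arcs, and replace each of its vertices by the corresponding element of $X\sqcup Y$. By \eqref{eq:dilation}, each arc does one of three things:
\begin{enumerate}
\item It stays at the same element.
\item It follows a nonzero entry of $N$, $Q$, or $P$.
\item It follows a nonzero entry of $PQ$, and so can be replaced by a nonzero entry of $P$ followed by a nonzero entry of $Q$.
\end{enumerate}
Discard the arcs of the first kind and make the replacement for those of the third. The resulting cyclic sequence leaves an element of $X$ at most $2k$ times. Each time, it follows either an entry of $N$, or an entry of $Q$ and then necessarily an entry of $P$. We have found a closed walk with at most $2k$ steps, one of them residual. This is a contradiction.

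If $PQ=I$, then $G[B_Y,A_Y]=0$. So $\rho$ maps $V\cap B_Y$ into $U\cap A_X$, and the gain is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:blocking} with $h=2k$, read the compressor over the given field, and take its matroid. By \eqref{eq:sizes}, we have $r\leq 2|X|\leq (2/\eps)^{O(k)}$ and $1\leq |B\cap S|\leq \eps r$. By Lemma~\ref{lem:matroid}, no exchange of size at most $k$ is improving.
\end{proof}

For Corollary~\ref{cor:threshold} we also need an upper bound, which we derive in Section~\ref{sec:upper}.

\begin{proposition}\label{prop:upper}
In any matroid of rank $r\geq 4$, if $\delta:=|A\cap S|-|B\cap S|$ is positive, then there is an improving exchange of size $O\big((r/\delta)\log r\log\log r\big)$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The upper bound is Proposition~\ref{prop:upper} with $\delta\geq r/2$. For the lower bound, let $r$ be large. Apply Theorem~\ref{thm:main} with $\eps=1/8$ and $k=\lfloor c\log r\rfloor$, where the constant $c>0$ is small enough that the resulting rank $r_0$ is at most $r/4$. Take the direct sum of $\lfloor r/r_0\rfloor$ copies. Then add two-element circuits outside $S$ as further summands, each with one element in $A$ and one in $B$, until the rank is $r$. The imbalance is at least $\frac34\cdot\frac34r>r/2$. An exchange in a direct sum restricts to an exchange in every summand, and gains add up. So no exchange of size at most $k$ is improving.
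\end{proof}

\begin{remark}
Think of $A$ and $B$ as the bundles of two agents who both value the goods in $S$ at $1$ and all others at $0$. In the matroid of Theorem~\ref{thm:main}, both agents can receive value at least $\lfloor r/2\rfloor$, by \cite{ALRV}. The bound on $r$ rearranges to $\eps\leq 2r^{-\Omega(1/k)}$, and $r\geq 1/\eps$. So for each fixed $k$ there are arbitrarily large instances in which the poorer agent has value at most $2r^{1-\Omega(1/k)}$, and no feasible trade of at most $k$ goods per agent helps her.
\end{remark}

\section{From Doubling to Blocking}\label{sec:doubling}

We deduce Lemma~\ref{lem:blocking} from a much weaker property: in a short closed walk, at most half of the steps are residual.

\begin{lemma}[Doubling]\label{lem:doubling}
For all integers $g,\lambda\geq 1$, there is an integer compressor with $|Y|\leq |X|/\lambda$ and $|X|\leq (13\lambda)^{15g}$, in which every closed walk with $u$ residual steps and $v$ ordinary steps satisfies
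\[ u+v\geq \min\{g,\,2u\}. \]
\end{lemma}

The proof of Lemma~\ref{lem:doubling} is in Section~\ref{sec:hypergraph}.

\begin{proof}[Proof of Lemma~\ref{lem:blocking} using Lemma~\ref{lem:doubling}]
Choose $d\geq 1$ with $h<2^d\leq 2h$. For $i=1,\dots,d$, let $(X_i,Y_i,Q_i,P_i)$ be the compressor of Lemma~\ref{lem:doubling} with
\[ g_i:=2^i,\qquad \lambda_i:=\lceil 1/\eps\rceil\cdot 2^{d-i+1}, \]
and let $N_i$ be its residual. Put $X:=X_1\times\dots\times X_d$. Let $Y^{(i)}$ be the same product with $X_i$ replaced by $Y_i$, and let $Y$ be the disjoint union of the sets $Y^{(i)}$. Then
\[ \frac{|Y|}{|X|}\leq \sum_{i=1}^d\frac1{\lambda_i}\leq \eps. \]
Since $\sum_i 2^i(d-i+1)\leq 2^{d+2}$, we also have
\[ \log|X|\leq 15\sum_{i=1}^d 2^i\Big(\log\big(13\lceil 1/\eps\rceil\big)+d-i+1\Big)=O\big(h\log(2/\eps)\big). \]

Define $Q$ and $P$ by their blocks
\begin{align*}
Q[X,Y^{(i)}]&:=I\otimes\dots\otimes I\otimes Q_i\otimes N_{i+1}\otimes\dots\otimes N_d,\\
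P[Y^{(i)},X]&:=I\otimes\dots\otimes I\otimes P_i\otimes I\otimes\dots\otimes I.
\end{align*}
For $0\leq i\leq d$, let $T_i:=I\otimes\dots\otimes I\otimes N_{i+1}\otimes\dots\otimes N_d$, with $i$ identity factors. As $Q_iP_i=I-N_i$, the product of the two blocks above is $T_i-T_{i-1}$. Summing over $i$ gives $QP=I-T_0$, so the residual is
\[ N=N_1\otimes\dots\otimes N_d. \]

A residual step of this compressor therefore makes a residual step in every coordinate. Say that an ordinary step has \emph{type $i$} if it passes through an element of $Y^{(i)}$, choosing one type if there are several. Such a step fixes the coordinates before $i$, makes an ordinary step in coordinate $i$, and makes a residual step in every coordinate after $i$.

Consider a closed walk with $u_1\geq 1$ residual steps and $v_i$ ordinary steps of type $i$. Define $u_{i+1}:=u_i+v_i$, so that $u_{d+1}$ is the total number of steps. Project the walk to coordinate $i$, and drop the steps of type greater than $i$, which do not move that coordinate. We obtain a closed walk of the $i$-th compressor with $u_i$ residual steps and $v_i$ ordinary steps. By Lemma~\ref{lem:doubling},
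\[ u_{i+1}\geq \min\{2^i,\,2u_i\}. \]
Starting from $u_1\geq 1$, induction gives $u_{i+1}\geq 2^i$ for all $i$. So the walk has at least $2^d>h$ steps.
\end{proof}

\section{A Doubling Compressor}\label{sec:hypergraph}

It remains to prove Lemma~\ref{lem:doubling}. Here $Y$ will be a set of \emph{points} and $X$ a family of \emph{triples} of points. Their \emph{incidence graph} is the bipartite graph that joins each triple to its three points. We start with the usual greedy construction of large girth, in the spirit of Erd\H{o}s and Sachs \cite{ES63}.

\begin{claim}\label{clm:girth}
There is a family $X$ of triples on a nonempty set $Y$ such that $\lambda|Y|\leq |X|\leq (13\lambda)^{15g}$ and the incidence graph has no cycle of length at most $14g$.
\end{claim}

\begin{proof}
Let $b:=(12\lambda+1)^{14g}$ and take $4b$ points. We add triples one at a time, keeping every degree at most $6\lambda$. A point then shares a triple with at most $12\lambda$ others, so at most $b$ points lie within distance $14g$ of it in the incidence graph. While more than $2b$ points have degree less than $6\lambda$, we can pick three of them at pairwise distances greater than $14g$, and add them as a triple. This creates no cycle of length at most $14g$.

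When the process stops, at least half of the points have degree $6\lambda$. Counting incidences gives $\lambda|Y|\leq |X|\leq 2\lambda|Y|=8\lambda b\leq (13\lambda)^{15g}$.
\end{proof}

\subsection{An Identity for Non-Backtracking Walks}

Fix the family from Claim~\ref{clm:girth}, and let $P$ be its incidence matrix: $P[y,x]=1$ if $y\in x$, and $P[y,x]=0$ otherwise. In each triple $x$, choose a \emph{root} point and a cyclic order. Write $\nxt_x(y)$ for the successor of $y$ in that order.

A \emph{forward walk of order $t\geq 0$} is a walk
\[ x_0,\ y_0,\ x_1,\ y_1,\ \dots,\ y_{t-1},\ x_t \]
in the incidence graph in which consecutive triples are distinct, $y_0$ is the root of $x_0$, and $y_i=\nxt_{x_i}(y_{i-1})$ for $0<i<t$. Its \emph{tip} is the root of $x_0$ if $t=0$, and $\nxt_{x_t}(y_{t-1})$ otherwise. Forward walks never backtrack.

Let $W_t[x,x']$ count the forward walks of order $t$ from $x$ to $x'$. Let $R_t[x,y]$ count those that start at $x$ and have tip $y$. The triples containing the tip of a forward walk are its last triple, and the triples that extend it to a forward walk of the next order. Hence
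\[ W_0=I,\qquad R_tP=W_t+W_{t+1}. \]
We define
\[ Q:=R_0-R_1+R_2-R_3+R_4-R_5+R_6. \]
The product $QP$ telescopes to $I+W_7$, so the residual is $N=-W_7$.

\begin{claim}\label{clm:steps}
The ends of a residual step are joined, in the direction of the step, by a forward walk of order $7$. The ends of an ordinary step are joined in the same way by a forward walk of order at most $7$.
\end{claim}

\begin{proof}
The first statement follows from $N=-W_7$. For the second, suppose that $Q[x,y]\neq 0$ and $y\in x'$. Some forward walk of order at most $6$ starts at $x$ and has tip $y$. Either it ends at $x'$, or appending $y,x'$ extends it to a forward walk that does.
\end{proof}

\subsection{From Counting Turns to Doubling}

Suppose that a path in the incidence graph enters a triple $x$ from a point $y$ and leaves it to a point $y'\neq y$. Its \emph{turn} at $x$ is $+1$ if $y'=\nxt_x(y)$, and $-1$ otherwise. Because $x$ has exactly three points, reversing the path reverses the sign of the turn.

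For nodes $a,b$ of a subtree of the incidence graph, let $\varphi(a,b)$ be the sum of the turns at the interior triples of the tree path from $a$ to $b$. Then $\varphi(a,a)=0$ and $\varphi(b,a)=-\varphi(a,b)$.

\begin{claim}\label{clm:tripod}
For any nodes $a,b,c$ of the subtree, $\varphi(a,c)\geq \varphi(a,b)+\varphi(b,c)-3$.
\end{claim}

\begin{proof}
Let $m$ be the node common to the three paths between $a$, $b$, and $c$. Splitting a path at $m$ loses only the turn at $m$, if there is one. So for some $\theta_1,\theta_2,\theta_3\in\{-1,0,1\}$,
\begin{align*}
\varphi(a,b)&=\varphi(a,m)+\varphi(m,b)+\theta_1,\\
\varphi(b,c)&=\varphi(b,m)+\varphi(m,c)+\theta_2,\\
\varphi(a,c)&=\varphi(a,m)+\varphi(m,c)+\theta_3.
\end{align*}
The claim follows from $\varphi(m,b)+\varphi(b,m)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:doubling}]
The size bounds hold by Claim~\ref{clm:girth}. Consider a closed walk of the compressor through $z_0,z_1,\dots,z_s=z_0$, with $u$ residual steps and $s=u+v$ steps in total. Assume that $s<g$. We must show that $s\geq 2u$.

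Replace each step by the forward walk given by Claim~\ref{clm:steps}. Together these walks form a connected subgraph of the incidence graph with at most $14s<14g$ edges. This subgraph is a tree. A non-backtracking walk in a tree is a path, so the $j$-th forward walk is the tree path from $z_{j-1}$ to $z_j$.

All turns of a forward walk are $+1$. Thus $\varphi(z_{j-1},z_j)\geq 0$ for every step, and $\varphi(z_{j-1},z_j)=6$ for a residual step. Repeated use of Claim~\ref{clm:tripod} gives
\[ 0=\varphi(z_0,z_s)\geq \sum_{j=1}^s\varphi(z_{j-1},z_j)-3s\geq 6u-3s. \qedhere \]
\end{proof}

\section{Exchanges of Gain Zero in Positive Characteristic}\label{sec:neutral}

Before proving Theorem~\ref{thm:neutral}, we explain why it needs positive characteristic.

\begin{proposition}\label{prop:zero}
If $M$ is representable over a field of characteristic zero and $|A\cap S|\neq|B\cap S|$, then some exchange of size $1$ has nonzero gain.
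\end{proposition}

\begin{proof}
Represent $M$ by $[\,I\mid F\,]$, and let $c_{ab}:=F[a,b]\,F^{-1}[b,a]$. Every row and every column of $(c_{ab})$ sums to $1$; these are the classical Pl\"ucker relations between $A$ and $B$. Therefore
\[ \sum_{a\in A,\ b\in B}c_{ab}\big(\mathbf 1_S(a)-\mathbf 1_S(b)\big)=|A\cap S|-|B\cap S|\neq 0. \]
By Fact~\ref{fact:minors}, a nonzero term gives the required exchange.
\end{proof}

Over $\F_p$ this argument only sees the imbalance modulo $p$. We exploit this with an idempotent that has no short cycles, taken from the theory of cyclic codes. Gadouleau and Riis \cite{GR11} used cyclic codes in a similar way to construct digraphs of large girth.

\begin{claim}\label{clm:idempotent}
For every $d\geq 2$, there is a nonzero idempotent matrix $\Pi$ of order $m=p^d-1$ over $\F_p$ such that every nonempty closed walk along nonzero entries of $\Pi$ has length at least $d$.
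\end{claim}

\begin{proof}
Let $\sigma$ be the matrix of the cyclic shift on $\Z/m\Z$, and let $\tau:=\sum_{i=0}^{d-1}\sigma^{p^i}$. Then $\tau\neq 0$ and $\tau^p=\tau$, so $\Pi:=\tau^{p-1}$ is a nonzero idempotent. Each nonzero entry of $\Pi$ shifts the index by a sum of $p-1$ powers of $p$. So a closed walk of length $u\geq 1$ gives $u(p-1)$ terms from $\{1,p,\dots,p^{d-1}\}$ whose sum is divisible by $m$.

Repeatedly replace $p$ equal terms by one copy of the next power, reading $p^d$ as $1$. This preserves the sum modulo $m$ and reduces the number of terms. At the end, each power occurs at most $p-1$ times, so the sum lies between $1$ and $m$. It must equal $m$, which takes $d(p-1)$ terms. Hence $u\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Take $\Pi$ from Claim~\ref{clm:idempotent} with $d=4k+1$. It is nonzero and has zero diagonal, so the idempotent $I-\Pi$ has rank $n$ with $0<n<m$. Write $I-\Pi=Q_0P_0$ with $P_0Q_0=I_n$. Define square matrices of order $m+n$ by
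\[ D:=\begin{bmatrix}0&Q_0\\P_0&0\end{bmatrix},\qquad E:=\begin{bmatrix}\Pi&0\\0&0\end{bmatrix}. \]
They satisfy $D^2=I-E$, $E^2=E$, and $DE=ED=0$. For $1\leq i\leq d$, let
\[ D_i:=E^{\otimes(i-1)}\otimes D\otimes I^{\otimes(d-i)}. \]
Then $D_iD_j=0$ for $i\neq j$, and the sum of the squares telescopes. So
\begin{equation}\label{eq:square}
(D_1+\dots+D_d)^2=I-E^{\otimes d}.
\end{equation}

These matrices are indexed by $d$-tuples. Let $X$ consist of the tuples with an even number of coordinates among the last $n$ indices, and let $Y$ consist of the others. Then
\[ |X|-|Y|=(m-n)^d>0,\qquad |X|+|Y|=(m+n)^d=p^{O(k^2)}. \]
Each $D_i$ changes the parity, so $\sum_iD_i$ is supported on an $X\times Y$ block $Q$ and a $Y\times X$ block $P$. The matrix $E^{\otimes d}$ is supported on $X\times X$. By \eqref{eq:square}, we have $PQ=I$, and the residual is the $X\times X$ block of $E^{\otimes d}$.

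Suppose that a closed walk with at most $2k$ steps contains a residual step. Split each ordinary step into its two entries. This gives at most $4k<d$ moves, each along a nonzero entry of $E^{\otimes d}$ or of some $D_i$. Choose such a matrix for each move, and let $j$ be an index for which $D_j$ is never chosen. In coordinate $j$, every move either stays in place or follows a nonzero entry of $\Pi$, and the residual step does the latter. This contradicts Claim~\ref{clm:idempotent}.

So the compressor is $2k$-blocking, and the theorem follows from \eqref{eq:sizes} and Lemma~\ref{lem:matroid}.
\end{proof}

\section{A Simple Upper Bound}\label{sec:upper}

Finally we prove Proposition~\ref{prop:upper}, for arbitrary matroids. We use two known theorems.

\begin{theorem}[Greene \cite{Gre74}]\label{thm:greene}
Let $A,B$ be disjoint bases of a matroid of rank $r$. If $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|+|B'|>r$, then there is a nonempty exchange $(U,V)$ with $U\subseteq A'$ and $V\subseteq B'$.
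\end{theorem}

A \emph{fractional cycle packing} of a digraph assigns nonnegative weights to its directed cycles, with total weight at most $1$ through each vertex.

\begin{theorem}[Seymour \cite{Sey95}]\label{thm:seymour}
Let $\nu\geq 4$. If every fractional cycle packing of a digraph has total weight at most $\nu$, then some set of $O(\nu\log\nu\log\log\nu)$ vertices meets all directed cycles.
\end{theorem}

The \emph{exchange graph} has an arc $a\to b$ when $A-a+b$ is a basis, and an arc $b\to a$ when $B-b+a$ is a basis, for $a\in A$ and $b\in B$. If $(U,V)$ is an exchange, then this graph contains a perfect matching from $U$ to $V$ and one from $V$ to $U$. Conversely, if both matchings exist and are unique, then $(U,V)$ is an exchange \cite[Corollary 39.12a and Theorem 39.13]{Sch03}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $H$ be the subgraph of the exchange graph induced by $(A\cap S)\cup(B\setminus S)$. It has $r+\delta$ vertices. If we delete fewer than $\delta$ of them, then the rest contain a nonempty exchange by Theorem~\ref{thm:greene}, and hence a directed cycle. So any set meeting all cycles of $H$ has at least $\delta$ vertices.

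Let a shortest cycle of $H$ have $2s$ vertices, where $s\leq r$. Every fractional cycle packing of $H$ has weight at most $r/s$. Theorem~\ref{thm:seymour} with $\nu=4r/s$ gives
\[ \delta=O\big((r/s)\log r\log\log r\big), \]
which is the claimed bound on $s$. A shortest cycle has no chords, so the two matchings between its sides are unique, and it forms an exchange of size $s$. Its elements in $A$ lie in $S$ and its elements in $B$ do not, so its gain is $s>0$.
\end{proof}

\begin{remark}
Two gaps remain. For linear imbalance, the bounds of Corollary~\ref{cor:threshold} differ by a factor of $\log\log r$. For bounded imbalance, Proposition~\ref{prop:upper} gives nothing, and we do not know whether an improving exchange of polylogarithmic size always exists.
\end{remark}

\end{document}
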